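\documentclass{amsart}
\usepackage{amssymb,latexsym,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\dTC}{dTC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dcat}{dcat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\dsecat}{dsecat}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}

\begin{document}

\title[On the equality of distributional and classical complexity]
{On the equality of distributional and classical topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M30; Secondary 20J05, 55S40}

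\begin{abstract}
We prove that $\dTC_r(\Gamma)=\TC_r(\Gamma)$ for $\Gamma=\pi\times\Z^k$ whenever $p$-th roots in $\pi$ are unique for the primes $p\le \TC_r(\Gamma)/((r-1)k+1)$. In particular, the equality holds for every group of finite cohomological dimension once $k$ is large. It also holds for the product of any finite complex with a large torus.

For torsion free groups in general the equality fails. The Klein bottle has $\dTC=3$ and $\TC=4$, and the difference $\TC-\dTC$ can be arbitrarily large. We also disprove a conjecture of Jauhari and Knudsen and compute $\dTC$ of the lens spaces of odd prime order.
\end{abstract}

\maketitle

\section{Introduction}

To steer a robot with configuration space $X$ one needs a rule that assigns to each pair of states a path between them. Farber's topological complexity $\TC(X)$ is the least $m$ such that $m+1$ continuous local rules suffice~\cite{F}. Prescribing $r$ states instead of two gives the sequential complexity $\TC_r(X)$, with $\TC_2=\TC$~\cite{Ru}. Fixing the initial state gives the Lusternik--Schnirelmann category $\cat X$. Applied to classifying spaces, these numbers become invariants of groups.

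Dranishnikov and Jauhari~\cite{DJ} and Knudsen and Weinberger~\cite{KW1} introduced probabilistic versions $\dTC$, $\dTC_r$ and $\dcat$ (see also~\cite{J}). Here one asks for a single continuous rule whose values are probability measures supported on at most $m+1$ paths. The new invariants never exceed the old ones, and they can be much smaller: $\dTC(\R P^n)=1$ for all $n$. For torsion free groups, however, $\dcat=\cat$~\cite{KW1}, which raises the question of whether $\dTC=\TC$ for such groups.

We say that a group has \emph{unique $p$-th roots} if the map $x\mapsto x^p$ is injective on it. Dranishnikov~\cite[Theorem A]{Dr} proved that $\dTC(\pi)=\TC(\pi)$ if $\pi$ is \emph{Frobenius injective}, that is, if it has unique $p$-th roots for all $p$. He left open the general question and the case of the Klein bottle. Jauhari and Knudsen~\cite{JK} defined a ``permutational'' family $\mathcal P_r$ of subgroups of $\pi^r$ and showed that
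\begin{equation}\label{chain}
\TC_{\mathcal P_r}(\pi^r)\le\dTC_r(\pi)\le\TC_r(\pi).
\end{equation}
They obtained $\dTC_r=\TC_r$ for a class of groups for which $\mathcal P_r$ coincides with the diagonal family of~\cite{FGLO,FO}, and for groups where the bounds of~\cite{GLO,FO} are sharp. They asked whether either inequality in \eqref{chain} can be strict for a torsion free group, and conjectured that the first never is.

Our main result requires unique roots only for an initial segment of the primes, and the segment shrinks as a free abelian factor grows.

\medskip

{\bf Theorem A.} (Theorem~\ref{main}) {\em Let $\pi$ be a group, $r\ge2$, $k\ge0$, and $\Gamma=\pi\times\Z^k$. If $\pi$ has unique $p$-th roots for every prime
$$p\le\frac{\TC_r(\Gamma)}{(r-1)k+1},$$
then $\dTC_r(\Gamma)=\TC_r(\Gamma)$. In particular, this equality holds for every group $\pi$ of finite cohomological dimension and every $k\ge 2\cd\pi-1$.}

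\medskip

The case $k=0$ contains Dranishnikov's theorem. The last assertion involves no condition on roots, and it applies to groups for which the outer terms of \eqref{chain} differ. Its bound on $k$ cannot be lowered to $2\cd\pi-4$ (Corollary~\ref{sharp}). The proof also works for spaces that are not aspherical.

\medskip

{\bf Theorem B.} (Theorem~\ref{spaces}) {\em Let $X$ be a finite connected complex of dimension $n$ and let $T^k$ be the $k$-torus. Then
\begin{align*}
\dTC_r(X\times T^k)&=\TC_r(X\times T^k)&&\text{for all } r\ge2 \text{ and } k\ge 2n-1,\\
\dcat(X\times T^k)&=\cat(X\times T^k)&&\text{for all } k\ge n-1.
\end{align*}}

The idea is to sort the paths in a measure by their displacement along the torus. On a suitable slice of the base many different displacements must occur. One of them is then shared by so few paths that a single path can be selected continuously. The Freudenthal theorem turns these selections on the slice into a classical navigation algorithm on the whole space.

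In the second part of the paper we show that torsion freeness alone does not imply the equality.

\medskip

{\bf Theorem C.} (Theorems~\ref{Klein} and~\ref{gap}) {\em For the Klein bottle $K$ and all $r\ge2$,
$$\dTC_r(K)=2r-1<2r=\TC_r(K).$$
For every $k\ge1$ there is a finite aspherical complex $M_k$ of dimension $n=k2^k$ with $\dTC_r(M_k)=rn-k$ and $\TC_r(M_k)=rn$ for all $r\ge2$.}

\medskip

The value $\TC(K)=4$ is due to Cohen and Vandembroucq~\cite{CV}, and $\TC_r(K)$ for $r\ge3$ was found in~\cite{GGGL}. The inequality $\dTC(K)\le3$ can be seen directly. Write $K=\R^2/\Gamma$, where $\Gamma$ is generated by $(s,t)\mapsto(s+1,t)$ and $(s,t)\mapsto(-s,t+1)$. For $P,Q\in\R^2$ and $\gamma\in\Gamma$, give the segment from $P$ to $\gamma Q$ the weight
$$\max\{0,1-|s|\}\cdot\max\{0,1-|t|\},\qquad (s,t)=P-\gamma Q.$$
The weights add up to $1$, at most four are nonzero, and the rule descends to $K$. This parallels the fact that two points of a flat Klein bottle are joined by at most four shortest geodesics; cf.~\cite{RM}.

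For lens spaces of odd order $p$, the bound valid in all dimensions in~\cite{Dr} is $\dTC\le 2p-1$. We lower it to $p-1$ and find the exact value when $p$ is prime.

\medskip

{\bf Theorem D.} (Proposition~\ref{forms} and Theorem~\ref{lens}) {\em If a finite group $G\neq1$ acts freely and orthogonally on $S^n$, then $\dTC(S^n/G)\le|G|-1$. For an odd prime $p$ and odd $n\ge3$,
$$\dTC(L^n_p)=\min\{2n-1,\,p-1\}.$$}

In the last subsection we combine Theorems A and C. We find that the first inequality in \eqref{chain} can also be strict by an arbitrary amount, so the conjecture of~\cite{JK} is false, and that the product formula for $\dTC$ fails for closed aspherical manifolds.

\section{Preliminaries}

\subsection{Sectional category}
For a fibration $\xi:E\to B$, the number $\secat\xi$ is the least $m$ such that $B$ is covered by $m+1$ open sets over which $\xi$ has sections. We use the following standard facts for paracompact bases~\cite{Sch}.
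\begin{itemize}
\item $\secat\xi\le m$ if and only if the fiberwise join of $m+1$ copies of $\xi$ has a section. The fiber of this join is $(m-1)$-connected.
\item $\secat\xi\le\cat B$ and $\secat(\xi\times\xi')\le\secat\xi+\secat\xi'$.
\item If a product of $l$ classes from $\ker\xi^*$, with arbitrary local coefficients, is nonzero, then $\secat\xi\ge l$.
\end{itemize}

\begin{thm}[{\cite[Theorem 2.7]{GC}}]\label{GC}
Let $\xi:E\to B$ be a fibration of metrizable ANR spaces. If $B$ is a union of $m+1$ arbitrary subsets over which $\xi$ has continuous sections, then $\secat\xi\le m$.
\end{thm}

Let $\xi_r^X:P(X)\to X^r$ evaluate a path at $r$ equally spaced times, so that $\TC_r(X)=\secat\xi_r^X$. The classes in the kernel of $(\xi_r^X)^*$ are the \emph{zero-divisors}. Costa and Farber~\cite{CF} defined a canonical zero-divisor $\mathfrak v\in H^1(X\times X;I)$, where $I$ is the augmentation ideal of $\Z\pi_1(X)$. It is nonzero if $\pi_1(X)\ne1$. For a complex of dimension $n\ge2$ they proved that $\TC(X)=2n$ if and only if $\mathfrak v^{2n}\ne0$.

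\subsection{Distributional invariants}
Let $\B_n(E)$ be the space of probability measures on $E$ with at most $n$ atoms, with the quotient topology from $E^n\times\Delta^{n-1}$, as in~\cite{KW1,JK}. A \emph{$\B_n$-section} of $\xi$ is a continuous map $b\mapsto\mu_b\in\B_n(E)$ with $\mu_b$ supported in $\xi^{-1}(b)$. The least $m$ for which there is a $\B_{m+1}$-section is $\dsecat\xi$. By definition $\dTC_r(X)=\dsecat\xi_r^X$, and $\dcat X$ is $\dsecat$ of the based path fibration.

We have $\dsecat\xi\le\secat\xi$. Neither number increases under pull-backs, or when $\xi$ is replaced by a fibration to which it maps over $B$.

For an open set $V\subset E$, the function $\mu\mapsto\mu(V)$ is lower semicontinuous. Suppose that $\xi$ is a covering and $\mu$ is a $\B_n$-section. Then over an evenly covered open set the mass of any union of sheets is continuous, because both it and the mass of the remaining sheets are lower semicontinuous.

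Let $q_k:\R^k\to T^k$ be the universal covering; $\secat q_k=k$. The fibration $\xi_r^{T^k}$ is fiber homotopy equivalent to $q_{(r-1)k}\times 1_{T^k}$. Hence
\begin{equation}\label{reduction}
\begin{aligned}
\TC_r(X\times T^k)&=\secat(\xi^X_r\times q_{(r-1)k}),\\
\dTC_r(X\times T^k)&=\dsecat(\xi^X_r\times q_{(r-1)k}).
\end{aligned}
\end{equation}

\subsection{Characterization of $\dTC_r$ for groups}
For a set $S$ let $\Delta(S)$ be the simplex spanned by $S$. For a group $\Gamma$ let $S_r(\Gamma)$ be the $\Gamma^r$-set of left cosets of the diagonal subgroup. The fibration $\xi_r^{B\Gamma}$ is fiber homotopy equivalent to the covering of $B\Gamma^r$ with fiber $S_r(\Gamma)$. This gives the following.

\begin{thm}[\cite{KW1,KW2}]\label{char}
$\dTC_r(\Gamma)\le m$ if and only if there is a $\Gamma^r$-equivariant map $E\Gamma^r\to\Delta(S_r(\Gamma))^{(m)}$.
\end{thm}

The next statement is \cite[Theorem 1.3]{JK}, the distributional form of a bound from~\cite{GLO,FO}.

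\begin{cor}\label{subgroup}
If a torsion free subgroup $\Lambda\subset\Gamma^r$ meets every conjugate of the diagonal trivially, then $\dTC_r(\Gamma)\ge\cd\Lambda$.
\end{cor}
\begin{proof}
The group $\Lambda$ acts freely on $S=S_r(\Gamma)$. Being torsion free, it permutes the simplices of $\Delta(S)$ freely. If $\dTC_r(\Gamma)=m$, we get $\Lambda$-maps $E\Lambda\to\Delta(S)^{(m)}\to E\Lambda$, so $B\Lambda$ is dominated by an $m$-dimensional complex.
\end{proof}

\subsection{Notations and conventions}
Spaces are compactly generated, and fibrations are Hurewicz fibrations with nonempty fibers. In a $\Pi$-CW-complex, an element that preserves a cell fixes it pointwise. For a class $z\in H^*(X)$ we write $z^{(i)}$ for its pull-back to $X^r$ along the $i$th projection. We denote by $e\subset T^k$ the open top cell $q_k((0,1)^k)$; for $k=0$ this is the point $T^0$.

\section{The equality $\dTC=\TC$ for products with tori}

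\subsection{Slicing a distributed section}

\begin{defin}
Let $\ell$ be a positive integer. A fibration $\xi:E\to B$ over a connected CW-complex is \emph{$\ell$-admissible} if one of the following holds:

(a) $\ell=2$, the complex $B$ is finite, and $E$ is a metrizable ANR;

(b) $\xi$ is the covering $\widetilde B\times_\Pi S\to B$ associated with a $\Pi$-set $S$, where $\Pi=\pi_1(B)$, and no element of $\Pi$ has a cycle in $S$ of length strictly between $1$ and $\ell$.
\end{defin}

Path fibrations of finite complexes are $2$-admissible. If $\xi$ is $\ell$-admissible, then so is $\xi\times q_k$. In case (b) this is because an element $(g,v)\in\Pi\times\Z^k$ has a finite cycle in $S\times\Z^k$ only if $v=0$.

\begin{lemma}\label{slice}
Let $\xi:E\to B$ be $\ell$-admissible, and let $\varphi:B\to T^k$ and $\lambda:E\to\R^k$ be maps with $q_k\lambda=\varphi\xi$. Suppose that $m=\dsecat\xi$ satisfies
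$$m+1<\ell(k+1).$$
Then there is a map $\beta:B\to\R^k$ with the following property. For $f=\varphi-q_k\beta$, the set $U=f^{-1}(e)$ is a union of $m-k+1$ open sets over which $\xi$ has sections. In particular, $U$ is empty if $m<k$.
\end{lemma}

\begin{proof}
Let $\mu$ be a $\B_{m+1}$-section. We call the values of $\lambda$ at the atoms of $\mu_b$ the \emph{levels} of $\mu_b$. They lie in the coset $q_k^{-1}(\varphi(b))$ of $\Z^k$.

\emph{The map $\beta$.} The pairs $(b,y)$ with $q_k(y)=\varphi(b)$ form a covering of $B$, and $(\xi,\lambda)$ pushes $\mu$ to a $\B_{m+1}$-section of it. Let $w(b,y)$ be the mass of $(b,y)$. Consider the numbers
$$\max\left\{0,\ w(b,y)-\frac1{2m+2}\right\},\qquad y\in q_k^{-1}(\varphi(b)).$$
They are continuous, and for each $b$ one of them is positive. Near a given point of $B$ they vanish on all but finitely many sheets, since the total mass of the other sheets is small. Normalize them to numbers $w'(b,y)$ with sum $1$, and put
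$$\omega(b,y)=\sum_{y'}w'(b,y')\,\delta_{y-y'}\in\Delta(\Z^k).$$
The map $\omega$ is continuous and is $\Z^k$-equivariant in $y$.

The group $\Z^k$ permutes the simplices of $\Delta(\Z^k)$ freely. So there is an equivariant map $c:\Delta(\Z^k)\to\R^k$ that is cellular for the cubical structure on $\R^k$. Then
$$\beta(b)=y-c(\omega(b,y))$$
does not depend on $y$, and $f(b)=q_kc(\omega(b,y))$. If $\mu_b$ has at most $k$ levels, then $\omega(b,y)$ lies in the $(k-1)$-skeleton, and $f(b)\notin e$. Thus for $b\in U$ the measure $\mu_b$ has at least $k+1$ levels. Since $m+1<\ell(k+1)$, one of these levels carries fewer than $\ell$ atoms.

\emph{Sections in case} (a). As in~\cite{DJ}, we stratify by the number of atoms. For $k\le j\le m$ let $A_j$ be the set of $b\in U$ such that $\mu_b$ has exactly $j+1$ atoms. These sets cover $U$. Take $b_0\in A_j$ and disjoint neighborhoods of the atoms of $\mu_{b_0}$. By lower semicontinuity, for $b\in A_j$ near $b_0$ each neighborhood contains exactly one atom of $\mu_b$. So the atoms vary continuously on $A_j$, and the differences of their levels, being integer vectors, are locally constant. Among the atoms that are alone on their level, choose the one whose level is lexicographically least. This is a continuous section over $A_j$. Theorem~\ref{GC}, applied over $U$, finishes this case.

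\emph{Sections in case} (b). For $s,s'\in S$ and $x\in\widetilde B$ the vector $\lambda[x,s]-\lambda[x,s']\in\Z^k$ does not depend on $x$, and it does not change when $(s,s')$ is replaced by $(gs,gs')$. So $S$ is partitioned into levels, and the lexicographic order is a $\Pi$-invariant linear order on the set of levels.

Call a subset $\sigma\subset S$ \emph{good} if it has at most $m+1$ points and meets at least $k+1$ levels. The stabilizer of a good set $\sigma$ preserves the order on the finitely many levels met by $\sigma$, so it preserves each of them. One of these levels contains fewer than $\ell$ points of $\sigma$. By the condition on cycles, the stabilizer fixes those points. Hence we can choose points $s(\sigma)\in\sigma$ for all good $\sigma$ so that $s(g\sigma)=gs(\sigma)$.

Let $t_s(x)$ be the mass that $\mu$ gives to $[x,s]$, and put
$$O_\sigma=\Bigl\{x\in\widetilde B\ \Big|\ \min_{s\in\sigma}t_s(x)>\sup_{s\notin\sigma}t_s(x)\Bigr\},$$
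with $\sup\emptyset=0$. The supremum is continuous, since locally the mass outside a finite set is small. So $O_\sigma$ is open. The sets $O_\sigma$ with $|\sigma|=j+1$ are pairwise disjoint. Therefore the formula $x\mapsto[x,s(\sigma)]$ on $O_\sigma$, for good $\sigma$ of this cardinality, descends to a section over an open set $U_j\subset B$. A point $x$ over $U$ lies in $O_\sigma$ for the good set $\sigma=\{s\mid t_s(x)>0\}$. Hence $U\subset U_k\cup\dots\cup U_m$.
\end{proof}

\begin{cor}\label{cup}
Let $\xi$ be $2$-admissible, let $\varphi$ and $\lambda$ be as above with $k\ge1$, and let $\theta$ generate $H^k(T^k;\Z)$. Suppose that $z_1,\dots,z_l\in\ker\xi^*$ are classes with local coefficients and $\varphi^*\theta\smile z_1\smile\dots\smile z_l\neq0$. Then
$$\dsecat\xi\ge\min\{2k+1,\,k+l\}.$$
\end{cor}
\begin{proof}
Otherwise Lemma~\ref{slice} applies, and $U$ is a union of $l$ open sets over which $\xi$ has sections. The class $z_i$ vanishes on the $i$th of them. Since $f$ is homotopic to $\varphi$, the class $\varphi^*\theta$ vanishes on $f^{-1}(T^k\setminus\{t\})$, where $t\in e$. These $l+1$ open sets cover $B$, so the product is zero.
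\end{proof}

\subsection{From the slice to a section}
The following is a form of the fiberwise Freudenthal theorem. Arguments of this kind are known in the study of the LS-category~\cite{V} and of stable Euler classes~\cite{KlW}.

\begin{prop}\label{desusp}
Let $\zeta:Z\to C$ be a fibration whose fiber $F$ is $(m-1)$-connected and has CW type, where $m\ge1$. Let $C$ be homotopy equivalent to a connected CW-complex of dimension at most $2m-1$. Suppose that for some $k\ge1$ we are given
\begin{itemize}
\item a map $h:C\times D^k\to D^k$ with $h(c,z)=z$ for $z\in S^{k-1}$,
\item a closed set $W\subset C\times D^k$ containing $h^{-1}(D^k\setminus S^{k-1})$,
\item a map $\sigma:W\to Z$ with $\zeta\sigma(c,z)=c$.
\end{itemize}
Then $\zeta$ has a section.
\end{prop}
\begin{proof}
Let
$$Z'=(Z\times D^k)\cup_{Z\times S^{k-1}}(C\times S^{k-1})$$
be the fiberwise join of $Z$ with $S^{k-1}$. It is a fibration over $C$ with fiber $F*S^{k-1}$. Let $N$ be the space of pairs $(c,\alpha)$, where $\alpha:D^k\to Z'_c$ restricts on $S^{k-1}$ to the inclusion. By relative homotopy lifting, $N\to C$ is a Serre fibration.

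Send $(c,z)\in W$ to $[\sigma(c,z),h(c,z)]\in Z'$, and send $(c,z)\in h^{-1}(S^{k-1})$ to $(c,h(c,z))$. The two formulas agree on the intersection of these closed sets. They define a section $s:C\to N$.

There is a map $j:Z\to N$ over $C$ that sends $x$ to the disk $z\mapsto[x,z]$. To identify it on a fiber we may take $F$ to be a CW-complex with a vertex $x_0$. Collapsing the disk $\{x_0\}\times D^k$ is a homotopy equivalence $F*S^{k-1}\to\Sigma^kF$ that sends $S^{k-1}$ to the base point. It induces a weak equivalence from the fiber of $N$ to $\Omega^k\Sigma^kF$, under which $j$ becomes the suspension map $F\to\Omega^k\Sigma^kF$. By Freudenthal's theorem this map is a $(2m-1)$-equivalence, and hence so is $j$. Therefore $s$ lifts to $Z$ up to homotopy. The lift is a homotopy section of the fibration $\zeta$, so $\zeta$ has a section.
\end{proof}

\begin{thm}\label{fib}
Let $\xi:E\to B$ be $\ell$-admissible, and suppose that $m=\dsecat(\xi\times q_k)$ satisfies $m+1<\ell(k+1)$. If $k>0$, suppose also that $B\times T^k$ is homotopy equivalent to a CW-complex of dimension at most $2m-1$. Then $\secat(\xi\times q_k)=m$.
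\end{thm}
\begin{proof}
Apply Lemma~\ref{slice} to $\xi\times q_k$, with $\varphi$ and $\lambda$ the projections to $T^k$ and $\R^k$. If $k=0$, then $U=B$ and we are done. Let $k>0$, and let $\beta$, $f$ and $U\subset B\times T^k$ be given by the lemma. For $b\in B$ and $z\in\R^k$ put
$$g(b,z)=z-\beta(b,q_kz)-(\tfrac12,\dots,\tfrac12),\qquad R(b)=1+\max_z|g(b,z)-z|.$$
The function $R$ is finite and continuous because $g(b,z)-z$ is periodic in $z$. If $|g(b,z)|\le1/3$, then $(b,q_kz)\in U$.

Choose a continuous $\chi:[0,1]\to[0,1]$ that equals $1$ on $[0,1/2]$ and vanishes at $1$. For $z\in D^k$ and $R=R(b)$ define
$$G(b,z)=2Rz+\chi(|z|)\bigl(g(b,2Rz)-2Rz\bigr),\qquad h_0=\frac{G}{\max\{|G|,1/3\}}.$$
Then $h_0(b,z)=z$ for $|z|=1$. Let $W_0\subset B\times D^k$ be the closed set where $|G|\le1/3$. It contains every point where $|h_0|<1$, and it is nonempty because $D^k$ does not retract to $S^{k-1}$.

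If $|z|\ge1/2$, then $|G|\ge R-(R-1)=1$. So on $W_0$ we have $G(b,z)=g(b,2Rz)$, and $(b,z)\mapsto(b,q_k(2Rz))$ is a map $W_0\to U$ over $B$. It follows that $m\ge k$ and that the pull-back $\xi'$ of $\xi$ to $W_0$ has $\secat\xi'\le m-k$. Hence
$$\secat(\xi'\times q_k)\le(m-k)+k=m.$$

Let $\zeta$ be the fiberwise join of $m+1$ copies of $\xi\times q_k$, a fibration over $C=B\times T^k$. We have shown that its pull-back to $W=W_0\times T^k\subset C\times D^k$ has a section. Proposition~\ref{desusp}, with $h((b,t),z)=h_0(b,z)$, gives a section of $\zeta$. Thus $\secat(\xi\times q_k)\le m$.
\end{proof}

\subsection{Groups}
The next lemma is the observation behind the proof of \cite[Theorem A]{Dr}, with the length of the cycle recorded.

\begin{lemma}\label{roots}
If $\pi$ has unique $p$-th roots for all primes $p<\ell$, then the covering of $B\pi^r$ with fiber $S_r(\pi)$ is $\ell$-admissible.
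\end{lemma}
\begin{proof}
Suppose that $g=(g_1,\dots,g_r)$ has a cycle of length $j<\ell$. After conjugation the cycle contains the diagonal coset, so $g_1^j=\dots=g_r^j$. The $j$-th power map is a composition of injective maps. Hence $g_1=\dots=g_r$, and $j=1$.
\end{proof}

\begin{thm}\label{main}
Let $r\ge2$, $k\ge0$ and $\Gamma=\pi\times\Z^k$. If $\pi$ has unique $p$-th roots for every prime $p\le\TC_r(\Gamma)/((r-1)k+1)$, then $\dTC_r(\Gamma)=\TC_r(\Gamma)$. The hypothesis holds whenever $\cd\pi<\infty$ and $k\ge2\cd\pi-1$.
\end{thm}
\begin{proof}
Put $\kappa=(r-1)k$ and let $\xi$ be the covering of $B=B\pi^r$ with fiber $S_r(\pi)$. By \eqref{reduction} we must compare $\dsecat$ and $\secat$ of $\xi\times q_\kappa$. Suppose that $m=\dTC_r(\Gamma)<\TC_r(\Gamma)$, and put
$$\ell=\left\lfloor\frac{m+1}{\kappa+1}\right\rfloor+1.$$
Then $m+1<\ell(\kappa+1)$. Every prime $p<\ell$ is at most $\TC_r(\Gamma)/(\kappa+1)$, so $\xi$ is $\ell$-admissible by Lemma~\ref{roots}.

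We check the dimension condition of Theorem~\ref{fib} for $\kappa>0$. The group $\Gamma$ is torsion free: either $\cd\Gamma\le\TC_r(\Gamma)<\infty$, or $\pi$ has unique roots for all primes. Corollary~\ref{subgroup} with $\Lambda=\Gamma^{r-1}\times1$ gives $m\ge\cd(\pi^{r-1})+\kappa$. Therefore
$$\cd(\pi^r\times\Z^\kappa)\le2\cd(\pi^{r-1})+\kappa\le2m-\kappa\le2m-1.$$
If $m\ge2$, the Eilenberg--Ganea theorem~\cite{EG} gives a model for $B\times T^\kappa$ of dimension at most $2m-1$. If $m=1$, then $\pi=1$ and $\kappa=1$, and the circle is such a model. Now Theorem~\ref{fib} gives $\TC_r(\Gamma)=m$, a contradiction.

For the last assertion let $n=\cd\pi$ and $k\ge2n-1$. Then $\kappa\ge rn-1$. This is clear for $n=0$, and for $n\ge1$ it follows from
\begin{equation}\label{count}
(r-1)(2n-1)-(rn-1)=(r-2)(n-1)\ge0.
\end{equation}
So $\TC_r(\Gamma)\le\cat(B\times T^\kappa)\le rn+\kappa<2(\kappa+1)$, and there are no primes to check.
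\end{proof}

\subsection{Finite complexes}

\begin{thm}\label{spaces}
Let $X$ be a finite connected complex of dimension $n$. Then $\dTC_r(X\times T^k)=\TC_r(X\times T^k)$ for $r\ge2$ and $k\ge2n-1$, and $\dcat(X\times T^k)=\cat(X\times T^k)$ for $k\ge n-1$.
\end{thm}
\begin{proof}
If $X$ is contractible, the claims follow from Theorem~\ref{main} and from the equality $\dcat T^k=k$ of~\cite{KW1}. Assume that it is not. For the first claim let $\xi=\xi_r^X$ and $\kappa=(r-1)k$. For the second let $\xi$ be the based path fibration and $\kappa=k$. In both cases we must compare $\dsecat$ and $\secat$ of $\xi\times q_\kappa$, and the base $B$ of $\xi$ has dimension at most $\kappa+1$, by \eqref{count} in the first case.

Suppose that $m=\dsecat(\xi\times q_\kappa)<\secat(\xi\times q_\kappa)$. Then
$$m+1\le\dim(B\times T^\kappa)\le2\kappa+1<2(\kappa+1).$$
The kernel of $\xi^*$ contains a nonzero class. For the first claim take the pull-back of $\mathfrak v$ if $\pi_1(X)\ne1$. Otherwise take $z^{(1)}-z^{(2)}$, where $z\ne0$ has positive degree and field coefficients. For the second claim take the Berstein class or $z$, respectively. If $\kappa>0$, the K\"unneth formula and Corollary~\ref{cup} now give $m\ge\kappa+1$, so $\dim(B\times T^\kappa)\le2m-1$. Theorem~\ref{fib} with $\ell=2$ gives a contradiction.
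\end{proof}

The bound $k\ge n-1$ is optimal. Indeed, products of measures give $\dcat(\R P^n\times T^k)\le2k+1$ (see~\cite{DG}), while $\cat(\R P^n\times T^k)=n+k$.

\section{Upper bounds for $\dTC$}

\subsection{Actions with small orbits}

\begin{prop}\label{small}
Let $Y$ be a $\Pi$-CW-complex and $S$ a nonempty $\Pi$-set. Suppose that for every $i$, each orbit in $S$ of the isotropy group of each $i$-cell has at most $(m+1)/(i+1)$ points. Then there is a $\Pi$-map $Y\to\Delta(S)^{(m)}$.
\end{prop}
\begin{proof}
Let $H$ be the isotropy group of an $i$-cell. The fixed point set of $H$ in $\Delta(S)^{(m)}$ is a simplicial complex. Its vertices are the uniform measures on the $H$-orbits, and its simplices are the sets of orbits with at most $m+1$ points in total. Any $i+1$ orbits span a simplex, so this complex is nonempty and $(i-1)$-connected. Hence the map can be constructed by induction on skeleta.
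\end{proof}

\subsection{Twisted products of graphs}\label{twisted}
Let $\Theta$ be a circle or a wedge of two circles. Let $\tau:\Theta\to\Theta$ reflect each circle, fixing the base point and the point opposite to it. We take the fixed points of $\tau$ as the vertices of $\Theta$. Given homomorphisms $\chi_1,\dots,\chi_d:\Z^k\to\Z_2$, put
$$M=(\Theta^d\times\R^k)/\Z^k,$$
where $v\in\Z^k$ acts by $\tau^{\chi_j(v)}$ on the $j$th copy of $\Theta$ and by translation on $\R^k$. This is a finite aspherical complex of dimension $d+k$, with fundamental group $\Gamma=\pi_1(\Theta)^d\rtimes\Z^k$. The spaces $M\times T^l$ have the same form, with $k+l$ in place of $k$.

The subgroup $A=\bigcap_j\ker\chi_j$ is central in $\Gamma$. Let $\Phi=\Z^k/A$. For a subgroup $\Psi\subset\Phi$, let $d(\Psi)$ be the number of indices $j$ such that $\chi_j$ vanishes on $\Psi$.

We recall from~\cite{JK} that the barycentric subdivision of $\Delta(S_r(\Gamma))$ is a classifying space for the family $\mathcal P_r$. The number $\TC_{\mathcal P_r}(\Gamma^r)$ is the least $m$ such that $E\Gamma^r$ maps equivariantly to the $m$-skeleton of this subdivision.

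\begin{prop}\label{upper}
Let $m=rd+(r-1)k$. Then $\TC_{\mathcal P_r}(\Gamma^r)\le m$. If
\begin{equation}\label{cond}
|\Psi|\cdot\bigl(r\,d(\Psi)+(r-1)k+1\bigr)\le m+1
\end{equation}
for every subgroup $\Psi\subset\Phi$, then $\dTC_r(M)\le m$.
\end{prop}
\begin{proof}
Let $\Pi=\Gamma^r$ and $S=S_r(\Gamma)$. Dividing $E\Pi=(\widetilde\Theta^d\times\R^k)^r$ by the diagonal translations gives a $\Pi$-map to
$$Y=\widetilde\Theta^{dr}\times\bigl((\R^k)^r/\R^k\bigr).$$
We identify the last factor with $\R^{(r-1)k}$ by taking differences and give it the cubical structure. Then $Y$ is a $\Pi$-CW-complex of dimension $m$. The diagonal copy of $A$ acts trivially on $Y$ and on $S$.

Let $H$ be the isotropy group of an $i$-cell of $Y$. The $r$ coordinates of an element of $H$ have the same image in $\Z^k$. The resulting homomorphism $H\to\Z^k$ is injective, because $\pi_1(\Theta)^d$ acts freely on $\widetilde\Theta^d$. Thus $H/A$ is a subgroup $\Psi\subset\Phi$, and the orbits of $H$ in $S$ have at most $|\Psi|$ points.

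In particular, the fixed point set of $H$ in $\Delta(S)$ is nonempty and convex. So $Y$ maps equivariantly and cellularly to the barycentric subdivision of $\Delta(S)$, which proves the first claim.

If $\chi_j$ does not vanish on $\Psi$, some element of $H$ acts on each of the $r$ trees with index $j$ as a lift of $\tau$. Such a lift preserves no edge. Hence $i\le r\,d(\Psi)+(r-1)k$. By \eqref{cond} we have $|\Psi|(i+1)\le m+1$, and the second claim follows from Proposition~\ref{small} and Theorem~\ref{char}.
\end{proof}

\subsection{Spherical space forms}
The following extends the construction for $\R P^n$ in~\cite{DJ}. Unlike the construction for lens spaces in~\cite{Dr}, it uses only one arc for each element of the group.

\begin{prop}\label{forms}
If a finite group $G\ne1$ acts freely and orthogonally on $S^n$, then $\dTC(S^n/G)\le|G|-1$.
\end{prop}
\begin{proof}
For $x,y\in S^n$ and $g\in G$, give the shortest arc from $x$ to $gy$ the weight $\max\{0,\langle x,gy\rangle+1/2\}$. The weight vanishes near the locus $gy=-x$, and elsewhere the arc is unique and varies continuously. The vector $\sum_ggy$ is fixed by $G$, so it is zero, and hence some weight is positive. Normalize the weights and project the arcs to $S^n/G$. The resulting measure depends only on the orbits of $x$ and $y$.
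\end{proof}

\section{Lower bounds and exact values}

\subsection{The Klein bottle}

\begin{thm}\label{Klein}
For all $r\ge2$, $\dTC_r(K)=2r-1$ and $\TC_r(K)=2r$.
\end{thm}
\begin{proof}
The Klein bottle is the space $M$ of Section~\ref{twisted} with $\Theta=S^1$, $d=k=1$ and $\chi_1\ne0$. Here $m=2r-1$, and \eqref{cond} is an equality for both subgroups of $\Phi=\Z_2$. So $\dTC_r(K)\le2r-1$.

We have $H^*(K;\Z_2)=\Z_2[x,u]/(x^2,\,u^2+xu)$, where $x$ comes from the projection $\rho:K\to S^1$. Define $\varphi:K^r\to T^{r-1}$ by $\varphi(b_1,\dots,b_r)=(\rho(b_i)-\rho(b_1))_{i\ge2}$. It is constant on the diagonal, so $\varphi\xi_r^K$ lifts to $\R^{r-1}$. Modulo $2$,
$$\varphi^*\theta=\prod_{i\ge2}(x^{(1)}+x^{(i)}),\qquad\text{and}\qquad \varphi^*\theta\cdot x^{(i)}=x^{(1)}\cdots x^{(r)}\ \text{ for each } i.$$
The classes $\bar u_i=u^{(1)}+u^{(i)}$ are zero-divisors, and $\bar u_2^2=x^{(1)}u^{(1)}+x^{(2)}u^{(2)}$. Hence
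$$\varphi^*\theta\cdot\bar u_2^2\bar u_3\cdots\bar u_r=x^{(1)}\cdots x^{(r)}\,\bar u_2\bar u_3\cdots\bar u_r\ne0.$$
Corollary~\ref{cup} with $k=r-1$ and $l=r$ gives $\dTC_r(K)\ge2r-1$.

The equality $\TC(K)=4$ is the main theorem of~\cite{CV}. For $r\ge3$, the product $\bar u_2^3\bar u_3^3\bar u_4^2\cdots\bar u_r^2$ of $2r$ zero-divisors is the top class of $K^r$, so $\TC_r(K)=2r$, as in~\cite{GGGL}.
\end{proof}

\subsection{Arbitrarily large differences}

\begin{prop}\label{lower}
In the setting of Section~\ref{twisted}, let $\Theta$ be the wedge of two circles and let $|\Phi|=2^\nu$. Then
$$\dTC_r(M)\ge rd+(r-1)k\qquad\text{and}\qquad\TC_r(M)\ge rd+(r-1)k+\nu.$$
\end{prop}
\begin{proof}
Let $a_j,b_j$ be the free generators of the $j$th copy of $\pi_1(\Theta)$; the involution $\tau$ inverts both. Keeping only the $a$-circles, or only the $b$-circles, gives $T^d$-bundles $M_a,M_b\subset M$ over $T^k$. Put $\Gamma_a=\pi_1(M_a)$ and
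$$\Lambda=\Gamma_a\times\langle b_1,\dots,b_d\rangle\times\Gamma_a^{r-2}\subset\Gamma^r.$$
If an element of $\Lambda$ lies in a conjugate of the diagonal, its coordinates are conjugate in $\Gamma$. The retraction $\Gamma\to\Gamma_a$ that kills all $b_j$ shows that the first coordinate is trivial, and then all of them are. The group $\Lambda$ is the fundamental group of a closed aspherical manifold of dimension $rd+(r-1)k$. Corollary~\ref{subgroup} gives the first inequality.

For the second we use $\Z_2$ coefficients and regard the $\chi_j$ as classes in $H^1(T^k)$. They span a subspace of dimension $\nu$. After renumbering, choose a basis $x_1,\dots,x_k$ of $H^1(T^k)$ with $x_j=\chi_j$ for $j\le\nu$. Let $u_j,v_j\in H^1(M)$ be the homomorphisms $\Gamma\to\Z_2$ that vanish on $\Z^k$ and are dual to $a_j$ and $b_j$, respectively.

The classes $u_j$ and $u_j+\chi_j$ are pulled back from the infinite dihedral group $\Z\rtimes\Z_2=\Z_2*\Z_2$, where they are dual to the two free factors. Their product is therefore zero, that is, $u_j^2=\chi_ju_j$. Likewise $v_j^2=\chi_jv_j$. Thus the monomial
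$$P(u)=u_1^2\cdots u_\nu^2u_{\nu+1}\cdots u_d$$
of degree $d+\nu$ equals $x_1\cdots x_\nu u_1\cdots u_d$, and similarly for $P(v)$.

Restrict to $Q=M_a\times M_b\times M_a^{r-2}\subset M^r$. Since $u_j$ vanishes on $M_b$ and $v_j$ vanishes on $M_a$, the zero-divisors $u_j^{(i)}+u_j^{(2)}$, for $i\ne2$, and $v_j^{(1)}+v_j^{(2)}$ restrict to $u_j^{(i)}$ and $v_j^{(2)}$. So a product of $r(d+\nu)$ zero-divisors restricts to
$$P(u)\times P(v)\times P(u)\times\dots\times P(u).$$
Multiply it by the $(r-1)(k-\nu)$ zero-divisors $x_j^{(1)}+x_j^{(i)}$ with $j>\nu$ and $i\ge2$. The result is the product of two classes. One restricts to the top class of the fiber of $Q\to T^{kr}$. The other is a product of linearly independent elements of $H^1(T^{kr})$. By the Leray--Hirsch theorem the result is nonzero. The number of factors is $rd+(r-1)k+\nu$.
\end{proof}

Let $M_k$ be the space $M$ for which $\Theta$ is the wedge of two circles and the list $\chi_1,\dots,\chi_d$ contains every nonzero homomorphism $\Z^k\to\Z_2$ exactly $k$ times. Then $d=k(2^k-1)$, $\Phi=\Z_2^k$, and $M_k$ has dimension $n=k2^k$.

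\begin{thm}\label{gap}
For all $r\ge2$, $\dTC_r(M_k)=rn-k$ and $\TC_r(M_k)=rn$.
\end{thm}
\begin{proof}
Here $m=rd+(r-1)k=rn-k$. A subgroup $\Psi\subset\Phi$ of order $s$ has $d(\Psi)=k(2^k/s-1)$, so
$$s\bigl(r\,d(\Psi)+(r-1)k+1\bigr)=rn-s(k-1)\le rn-k+1=m+1.$$
Propositions~\ref{upper} and~\ref{lower} give $\dTC_r(M_k)=rn-k$ and $\TC_r(M_k)\ge rn$. Finally, $\TC_r(M_k)\le\dim M_k^r=rn$.
\end{proof}

\begin{cor}\label{sharp}
For every $n\ge2$ there is a group $\pi$ with $\cd\pi=n$ such that $\dTC(\pi\times\Z^l)<\TC(\pi\times\Z^l)$ for $0\le l\le2n-4$.
\end{cor}
\begin{proof}
Let $\Theta$ be the wedge of two circles, $d=n-1$, $k=1$, and let all $\chi_j$ be nonzero. Put $\pi=\pi_1(M)$. It contains $\Gamma_a$, so $\cd\pi=n$. For $M\times T^l$ and $r=2$ we have $m=2d+l+1$ and $\Phi=\Z_2$. Condition \eqref{cond} reads $2(l+2)\le2d+l+2$, that is, $l\le2n-4$. For such $l$, Propositions~\ref{upper} and~\ref{lower} give $\dTC(M\times T^l)\le m<\TC(M\times T^l)$.
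\end{proof}

In Theorem~\ref{gap} the difference grows like the logarithm of the dimension. We do not know whether faster growth is possible.

\begin{question}
Is there a constant $c$ such that $\TC(\Gamma)-\dTC(\Gamma)\le c\log(1+\cd\Gamma)$ for all groups of finite cohomological dimension?
\end{question}

\subsection{Lens spaces}
Let $L=L^n_p$ be the quotient of $S^n$ by a free orthogonal action of $\Z_p$.

\begin{thm}\label{lens}
For an odd prime $p$ and odd $n\ge3$, $\dTC(L^n_p)=\min\{2n-1,\,p-1\}$.
\end{thm}
\begin{proof}
Let $\psi:L\times L\to B\Z_p$ induce the difference map on fundamental groups. The class $\mathfrak v$ is pulled back along $\psi$, and $\psi_*[L\times L]\in H_{2n}(B\Z_p;\Z)=0$. By Poincar\'e duality $\mathfrak v^{2n}=0$. This gives the known bound $\TC(L)\le2n-1$; cf.~\cite{CF,FG}. Together with Proposition~\ref{forms} it shows that $m=\dTC(L)$ is at most $D=\min\{2n-1,p-1\}$.

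Suppose that $m<D$. The path fibration maps over $L\times L$ to the $\Z_p$-covering $\xi$ classified by $\psi$, so $\dsecat\xi\le m$. This covering is $p$-admissible and $m+1<p$. By Theorem~\ref{fib} with $k=0$ we have $\secat\xi\le m$. Hence $\psi$ deforms into the $m$-skeleton of $B\Z_p$, and $\psi^*$ vanishes in degree $D$.

Let $y$ and $x$ be the generators of $H^*(B\Z_p;\Z_p)$ in degrees $1$ and $2$, and use the same letters for their images in $H^*(L;\Z_p)$. For $j=\lfloor D/2\rfloor$,
$$\psi^*(yx^j)=(y^{(1)}-y^{(2)})(x^{(1)}-x^{(2)})^j.$$
This class is nonzero, because $j\le n-1$ and the binomial coefficients $\binom ji$ are prime to $p$. So $\psi^*(x^j)\ne0$ as well. One of these two classes has degree $D$, a contradiction.
\end{proof}

\subsection{Counterexamples to the product formula and to the conjecture of Jauhari and Knudsen}
In~\cite{Dr} the inequality $\dTC(X\times Y)\le\dTC(X)+\dTC(Y)$ was shown to fail for finite groups and for lens spaces. It also fails for torsion free groups, and the same examples contradict the conjectured equality $\dTC_r(\Gamma)=\TC_{\mathcal P_r}(\Gamma^r)$.

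\begin{thm}\label{counter}
{\rm(1)} For the closed flat manifold $K\times T^3$, with fundamental group $\Gamma$,
$$\dTC(K\times T^3)=7,\qquad\dTC(K)+\dTC(T^3)=6,\qquad\TC_{\mathcal P_2}(\Gamma^2)\le6.$$

{\rm(2)} Let $r\ge2$, $n=k2^k$, $l\ge2n-1$ and $\Gamma=\pi_1(M_k\times T^l)$. Then
$$\dTC_r(\Gamma)=\dTC_r(M_k)+\dTC_r(T^l)+k\ge\TC_{\mathcal P_r}(\Gamma^r)+k.$$
\end{thm}
\begin{proof}
By Theorem~\ref{main}, $\dTC_r(T^l)=\TC_r(T^l)=(r-1)l$.

(1) We have $\mathfrak v^4\ne0$ on $K\times K$ by~\cite{CV}. Corollary~\ref{cup}, applied to $\xi_2^K\times q_3$, gives $\dTC(K\times T^3)\ge7$, while $\TC(K\times T^3)\le4+3$. The other two statements follow from Theorem~\ref{Klein} and Proposition~\ref{upper}.

(2) Proposition~\ref{lower} and the classical product inequality give $\TC_r(\Gamma)=rn+(r-1)l$. By Theorem~\ref{main} this is also $\dTC_r(\Gamma)$. Theorem~\ref{gap} now gives the equality. Proposition~\ref{upper} gives $\TC_{\mathcal P_r}(\Gamma^r)\le rn-k+(r-1)l$.
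\end{proof}

\end{document}
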